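# Normalizable Perturbations of $N=2$ Minimal Models with Arbitrary Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco, Lesage and Zuber attached graphs to the perturbed chiral rings that may be diagonalized in an orthonormal basis, and listed such "normalizable" perturbations of the $ADE$ potentials when a single coupling is turned on. We remove this restriction for all $A_n$, and for all $D_n$ of large enough rank. In each series only three known perturbations survive, apart from two isolated points of $A_4$ and $A_6$. We also find all homogeneous normalizable perturbations of $D_n$ in every rank. Three of them are new, and one, in $D_8$, has an integral dual ring and yields a new graph.

## 1. Introduction

Lerche and Warner [1] noticed that the ground states of an $ADE$ Landau-Ginzburg theory, perturbed by its least relevant operator, display the Dynkin diagram. Di Francesco, Lesage and Zuber [2] traced this to a property of the chiral ring: its multiplication matrices become normal after a rescaling of the flat basis. This *normalizability* produces a dual ring, often encoded in a graph, and they proposed it as a test of integrability.

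The classification in [2] assumes that only one flat coordinate is non-zero. Under this assumption it is proved for $A_n$, while for $D_n$ three families are exhibited without a proof of completeness. The authors ask what justifies the assumption. Later work studied the Chebyshev perturbation and its subalgebras [3,4], and scattering theories on some of the graphs [5]. We know of no classification with several couplings. For $A_n$ the question is when a Hessenberg Toeplitz matrix is diagonally similar to a normal one. The classification of normal Toeplitz matrices (see [6]) does not allow for this similarity.

We prove the following, with the couplings labelled as in [2]. They are complex, and the additive constant $t_0$ is ignored.

**(I)** *A perturbation of $A_n$, $n\ge3$, is normalizable if and only if its only non-zero coupling is $t_1$, $t_2$ or $t_{n-1}$, or it is, up to rescaling, one of*
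$$A_4:\ \ W=\frac{x^5}{5}-x^3-\sqrt7\,x^2+3x,\qquad\quad A_6:\ \ W=\frac{x^7}{7}-x^4+\frac{7-\sqrt{17}}{2}\,x .$$

**(II)** *Call a perturbation homogeneous if its non-zero couplings all have the same degree. The homogeneous normalizable perturbations of $D_{n+2}$, $n\ge2$, are those by $t_2$, $t_{2n}$ or $\tau$ alone, together with*

- $D_4$: *all $(t_2,\tau)$ with $\tau^2\ne t_2^2$;*
- $D_6$: $\tau^2/t_4^2=-1$ *or* $(5-\sqrt{17})/2$;
- $D_8$: $\tau^2/t_6^2=1$ *or* $-3$.

**(III)** *There is an $n_0$ such that, for $n\ge n_0$, the only normalizable perturbations of $D_{n+2}$, with arbitrary couplings, are those by $t_2$, $t_{2n}$ or $\tau$ alone.*

Thus the single coupling hypothesis follows from normalizability for all but finitely many simple singularities. The three families of each series, and the first $D_6$ point, were shown to be normalizable in [2], and we take this from there. The $D_4$ family consists of two decoupled $A_2$ models.

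In Sec. 2 we turn normalizability into a reality condition on pairs of ground states. Sec. 3 proves (I), and Sec. 4 proves (II) and (III). Sec. 5 examines the dual rings of the isolated points, and Sec. 6 discusses what remains open. An appendix treats $A_4$, $A_5$ and $A_6$.

## 2. The normalizability condition

Let $p_i$ be the flat basis of the perturbed chiral ring, and $p^i$ the dual basis for the topological metric $\eta$. Let $Q$ be the charge operator, $Qp_i=Q_ip_i$, shifted so as to be antisymmetric for $\eta$.

We call the ring normalizable if it has a Hermitian product for which fields of different charges are orthogonal and all multiplication operators are normal. When the charges are distinct, this is the definition of [2]. For $D_{\rm even}$ it also allows a mixing of the two fields of equal charge, a possibility mentioned there.

Commuting normal operators are simultaneously diagonalizable. Hence the extrema $a$ of $W$ are non-degenerate, the ring is the ring of functions on them, and
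$$\langle f,g\rangle=\sum_a\mu_a\bar f_ag_a,\qquad \eta(f,g)=\sum_a\frac{f_ag_a}{\Delta_a}.\tag{2.1}$$
Here $\mu_a>0$, $\sum\mu_a=1$, and $\Delta$ is proportional to the Hessian. Conversely, any positive weights make the multiplications normal. So we must find the weights for which $Q$ is self-adjoint.

We have
$$(Qf)_a=\sum_b\frac{K_{ab}f_b}{\Delta_b},\qquad K_{ab}=\sum_iQ_i\,p_i(a)p^i(b)=-K_{ba},$$
so that self-adjointness reads
$$\mu_a\bar\Delta_aK_{ab}=-\mu_b\Delta_b\bar K_{ab}.\tag{2.2}$$
The graph formed by the pairs with $K_{ab}\neq0$ is connected. Indeed, multiplication by the indicator function of a component commutes with $Q$. That function therefore has the lowest charge, and so is constant. Taking moduli and then phases in (2.2), we find that *the ring is normalizable if and only if the extrema are non-degenerate and*
$$\frac{K_{ab}^2}{\Delta_a\Delta_b}\le0\quad\text{for all }a,b,\tag{2.3}$$
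*and then $\mu_a\propto1/|\Delta_a|$.*

The matrix $K_{ab}/\sqrt{\Delta_a\Delta_b}$ is Dubrovin's matrix $V$ [7], which must thus be purely imaginary. The weights are those of the infrared limit of the ground state metric of Cecotti and Vafa [8].

The function $e=\mu\Delta$ has constant modulus. Since $\eta(e,f)=\langle1,f\rangle$, it is the field of highest charge. Put $h_j=\langle p_j,p_j\rangle$ and $H=|e|^2$. If $p_j$ is orthogonal to the other basis fields, then $\eta(e\bar p_j,f)=\langle p_j,f\rangle$ gives
$$e\,\bar p_j=h_j\,p^j .\tag{2.4}$$

## 3. Normalizable deformations of $A_n$

### 3.1. The equations

Set $c_k=t_{n+1-k}$ for $2\le k\le n$, $c_0=1$, all other $c_k=0$, and $c(z)=\sum c_kz^k$. Write $[z^k]$ for the coefficient of $z^k$. The potential and the flat basis are [2,9]
$$W=-[z^{n+1}]\log\big(c(z)-xz\big),\qquad P(z,x)=\frac1{c(z)-xz}=\sum_jp_j(x)z^j .$$
Thus $W'=p_n$, $xp_j=\sum_mc_mp_{j+1-m}$ and $p^j=p_{n-1-j}$.

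To compute $K$, put $Y_i=zP(z,x_i)$. Partial fractions give
$$Y_2\partial_zY_1-Y_1\partial_zY_2=\partial_z\Big[\frac{Y_1+Y_2}{x_1-x_2}+\frac{2\log(Y_2/Y_1)}{(x_1-x_2)^2}\Big].$$
The coefficient of $z^n$ is the identity
$$\sum_{j=0}^{n-1}\Big(j-\frac{n-1}2\Big)p_j(x_1)p_{n-1-j}(x_2)=(n+1)\Big[\frac{W'(x_1)+W'(x_2)}{2(x_1-x_2)}-\frac{W(x_1)-W(x_2)}{(x_1-x_2)^2}\Big].\tag{3.1}$$
With $\zeta_a^2=i\Delta_a$, condition (2.3) becomes
$$\frac{W_a-W_b}{(x_a-x_b)^2\,\zeta_a\zeta_b}\in\mathbb R\qquad(a\ne b).\tag{3.2}$$

We also need the condition in the flat basis. By (2.4), $h_jh_{n-1-j}=H$. With the convention $h_n=0$, define
$$\phi_d(i)=\frac{\langle xp_{i+d},xp_i\rangle}{h_i}=\sum_{m=0}^{i+1}c_m\bar c_{m+d}\,\frac{h_{i+1-m}}{h_i}.$$
Inserting (2.4) in this scalar product gives
$$\phi_d(i)=\phi_d(n-1-d-i),\qquad d\ge0,\quad 0\le i\le n-1-d .\tag{3.3}$$
Conversely, take positive $h_j$ with $h_jh_{n-1-j}$ constant. The antilinear map $p_j\mapsto h_jp_{n-1-j}$ intertwines multiplication by $x$ with its adjoint, and (3.3) then says exactly that this multiplication is normal.

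Let $\omega_j=h_{j+1}/h_j=\omega_{n-2-j}$ and $\delta=\omega_1-\omega_0$. The cases $(d,i)=(0,1)$ and $(n-2,0)$ of (3.3) are
$$\delta\Big(1+\frac{|c_2|^2}{\omega_0\omega_1}\Big)=\sum_{m=3}^{n-1}|c_m|^2\frac{h_1}{h_m},\qquad c_2\bar c_n=-\omega_0\delta\,\bar c_{n-2}.\tag{3.4}$$
So $\delta\ge0$. If $\delta=0$, then $c_3=\dots=c_{n-1}=0$ and $c_2c_n=0$, and the perturbation is by $t_{n-1}$ or $t_1$ alone. This settles $n=3$. The cases $n=4,5,6$ are solved in Appendix A. From now on $n\ge7$.

### 3.2. The position of the extrema

We show that *all extrema but at most one lie on a circle*. Lines are counted as circles throughout.

Two consequences of (3.2) follow by taking ratios.

(a) Fix an extremum $x_0$, and put $X=1/(x-x_0)$ and $U=\zeta_0^2/(W-W_0)$. For extrema with $W\neq W_0$, we have $U_a-U_b\in\mathbb R\,(X_a-X_b)^2$.

(b) If $W_b=W_{b'}$ differs from $W_a$ and $W_{a'}$, the cross-ratio $\frac{(x_a-x_b)(x_{a'}-x_{b'})}{(x_a-x_{b'})(x_{a'}-x_b)}$ is real or imaginary.

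**Five points.** *Among any five extrema, four lie on a circle or four have the same value of $W$.*

Suppose that no four lie on a circle. Assume first that some value of $W$ is taken only once among the five, and use that point in (a). Translate the other four so that $X_4=U_4=0$. Then $U_a=r_aX_a^2$ with $r_a$ real, for $a=1,2,3$. As $0,X_a,X_b$ are not collinear, the condition on $U_a-U_b$ reduces to
$$r_am_{ab}+r_bm_{ba}=0,\qquad m_{ab}=|X_a|^2-{\rm Re}\,X_a\bar X_b .$$
The determinant of these three equations is
$$m_{12}m_{23}m_{31}+m_{21}m_{32}m_{13}=\det(m_{ab})=\det\big({\rm Re}X_a,{\rm Im}X_a,|X_a|^2\big)\,\det\big({\rm Re}X_b,{\rm Im}X_b,1\big).$$
The first factor vanishes only if $0,X_1,X_2,X_3$ lie on a circle, and the second only if $X_1,X_2,X_3$ are collinear. Both are excluded. Hence all $r_a=0$, and the four values of $W$ coincide.

If no value is taken once, either all five agree, or they split as two and three. In the latter case send the pair to $0$ and $\infty$. By (b) the other three lie on two perpendicular lines through $0$. Two of them lie on the same line, which gives four points on a circle. This proves the statement.

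**No critical value is taken four times.** Let $\Gamma$ be a circle containing the largest number of extrema, necessarily at least four. Suppose two extrema $p,q$ lie off $\Gamma$. Among any three extrema on $\Gamma$, two must then lie on a circle with $p$ and $q$. Distinct circles through $p,q$ meet $\Gamma$ in disjoint sets of at most two points. So $\Gamma$ carries exactly four extrema, which these circles group into two pairs.

As $n\ge7$, there is a third extremum $r$ off $\Gamma$. The pairings defined by $\{p,q\}$, $\{p,r\}$ and $\{q,r\}$ are distinct, for otherwise a circle would contain five extrema. Hence exactly one of them is interlaced on $\Gamma$. Sending $p$ to infinity shows that the pairing of $\{p,q\}$ is interlaced precisely when $\Gamma$ separates $p$ from $q$. But a circle cannot separate exactly one of the three pairs formed by three points. So at most one extremum lies off $\Gamma$.

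**Some critical value $W_B$ is taken on a set $B$ of at least four extrema.** Let $A$ be the set of the other extrema. Since $2|B|\le n+1$, we have $|A|\ge3$. Send a point of $A$ to infinity, and call the new coordinate $X$. By (b), each finite point of $A$ is the centre of a cross, made of two perpendicular lines, which contains $B$. If $B$ is collinear, all extrema lie on its line, and we are done. We now exclude the other case.

Choose a triangle in $B$. Each finite point of $A$ is the foot of an altitude and is not a vertex. There are at least two such points, so the triangle has no right angle. Their two crosses meet only in the vertices and the orthocentre. Thus $B$ consists of these four points, $|A|\le4$, and $n=7$ or $8$.

If $n=8$, exchange the roles of $A$ and $B$. With a point $b\in B$ at infinity, $A$ is a triangle with its orthocentre. No four points of $A\cup\{b\}$ lie on a circle, so $W$ takes a single value $W_A$ on $A$. Then $(W-W_A)(W-W_B)$ is $W'^2$ times a quadratic polynomial. This is the differential equation of a Chebyshev polynomial, whose extrema are collinear, a contradiction.

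If $n=7$, then $W-W_B\propto\prod_{b\in B}(X-b)^2/(X-X_\infty)^8$, where $X_\infty\notin B$ is the image of $x=\infty$. Since $X=\infty$ is an extremum, $X_\infty$ is the centroid of $B$. Take a finite point of $A$ as origin and its cross as axes. Then $B=\{\alpha,\alpha',i\beta,i\beta'\}$ with $\alpha\alpha'=-\beta\beta'$. The origin is an extremum, so
$$\frac4{X_\infty}=\sum_{b\in B}\frac1b=\frac{4X_\infty}{\alpha\alpha'} .$$
Thus $X_\infty^2$ is real, and $\alpha+\alpha'=0$ or $\beta+\beta'=0$. A reflection therefore exchanges two points of $B$ and fixes the other two. The second finite point of $A$ gives a second such reflection, and the two exchanged pairs share one point. So $B$ is an equilateral triangle with its centre, and $X_\infty\in B$, again a contradiction.

### 3.3. The couplings

We now have a function
$$f=\alpha x\bar x+\beta x+\bar\beta\bar x+\gamma,\qquad \alpha,\gamma\in\mathbb R,\quad|\beta|^2>\alpha\gamma,\tag{3.5}$$
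which vanishes at all extrema except perhaps one, $x_0$. If there is no exception, let $x_0$ be any extremum. Put $\rho=\mu_0f(x_0)$ and $P_0=P(z,x_0)$.

We evaluate $\langle p_i,fP\rangle=\rho\,\overline{p_i(x_0)}P_0$ for $i=0,1$, using $zxP=cP-1$. With $\ell=\bar c_2+h_2z^2$, we obtain modulo $z^{n+1}$
$$(\alpha h_1z+\beta)\,c-\beta+\gamma z+\bar\beta h_1z^2\equiv\rho zP_0,\tag{3.6}$$
$$(\alpha\ell+\beta h_1z)\,c-\alpha\bar c_2+\bar\beta z\ell+\gamma h_1z^2\equiv\rho\bar x_0zP_0 .$$
Eliminating $P_0$ gives $Lc\equiv N$, where
$$L=\alpha h_2z^2+h_1(\beta-\alpha\bar x_0)z+\cdots,\qquad N=-\bar\beta h_2z^3+h_1(\bar\beta\bar x_0-\gamma)z^2+\cdots$$
and the dots are terms of lower degree. Multiply (3.6) by $(c-x_0z)L^2$:
$$\big[(\alpha h_1z+\beta)N+(\bar\beta h_1z^2+\gamma z-\beta)L\big]\,(N-x_0zL)\equiv\rho zL^2 .\tag{3.7}$$
The $z^4$ term of the bracket cancels. Both sides thus have degree at most $6$, and (3.7) is an equality. Its $z^6$ coefficient gives
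$$(|\beta|^2-\alpha\gamma)\,(h_2-h_1^2)\,(\alpha x_0+\bar\beta)=0 .$$
If $h_2=h_1^2$, then $\delta=0$, a case already settled. Otherwise $x_0$ is the centre of the circle. We may then take $f=|x-x_0|^2-R^2$, and $\rho\ne0$.

The rational function $C=N/L-x_0z$ agrees with $c-x_0z$ modulo $z^{n-1}$. By (3.7) it satisfies exactly
$$z\,(h_1C^2-R^2C-\rho)=\bar x_0\,C(C-1).$$
Suppose $x_0\ne0$. The term of order $z$ gives $h_1-R^2-\rho=-|x_0|^2\neq0$. The quadratic on the left then vanishes neither at $C=0$ nor at $C=1$, so $z$ is a rational function of degree two in $C$. This is impossible, since $C$ is rational in $z$.

Hence $x_0=0$, and $C$ is the constant $1$. Only $c_{n-1}$ and $c_n$ can be non-zero. The equation $\phi_1(0)=\phi_1(n-2)$ gives $c_{n-1}\bar c_n=0$, so the perturbation is by $t_2$ or $t_1$ alone. With Appendix A, this proves (I).

## 4. Normalizable deformations of $D_{n+2}$

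### 4.1. The ring

The potential is $W=V(x)+\frac12xy^2+\tau y$, where $V(x^2)$ is the even potential of $A_{2n+1}$ [2]. Set $g_k=t_{2n+2-2k}$ and
$$g(s)=1+\sum_{k=1}^ng_ks^k,\qquad G=g^2=\sum_kG_ks^k,\qquad v_j=[s^{j+1}](G-g).$$
The flat basis is $q_0,\dots,q_n,y$, where
$$\sum_jq_js^j=\frac g{G-xs},\qquad 2V'=[s^n]\frac1{G-xs}.\tag{4.1}$$
The dual of $q_j$ is $q_{n-j}$, and $y$ has shifted charge zero. From (4.1) and the relations $xy=-\tau$, $2xV'=\tau y$, we get
$$xq_j=\sum_{i=1}^{j+1}G_{j+1-i}\,q_i+v_j\quad(j<n),\qquad xq_n=\tau y+\sum_{i=0}^nv_{n-i}\,q_i .\tag{4.2}$$
In particular $q_1=x-g_1$ and $\langle q_j,\bar x\rangle=\bar v_j$.

The extrema with $x\neq0$ are the critical points of $\lambda=V-\tau^2/2x$. There are at least $n$ of them, and at most $(n+2)/2$ share a critical value. The even part of (3.1), written for $A_{2n+1}$, is proportional to
$$\frac{x_1V'(x_1)+x_2V'(x_2)}{x_1-x_2}-\frac{(V(x_1)-V(x_2))(x_1+x_2)}{(x_1-x_2)^2}.$$
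This expression vanishes for $V=1/x$, so we may replace $V$ by $\lambda$. For extrema with $x\ne0$ we obtain
$$K_{ab}=-(2n+2)\frac{(W_a-W_b)(x_a+x_b)}{(x_a-x_b)^2}.\tag{4.3}$$
The corresponding rotation coefficients are known; see [10].

### 4.2. Homogeneous perturbations

The couplings have distinct degrees, except for $\tau$ and $t_n$ when $n$ is even. Apart from $\tau$ alone, there are two cases.

**A single $g_k=t\neq0$, with $\tau=0$.** The extrema at $x=0$ are non-degenerate only if $2V'(0)=[s^n]g^{-2}\ne0$, that is, if $k$ divides $n$. The values $k=1,n$ are the perturbations by $t_{2n}$ and $t_2$. Suppose $2\le k\le n/2$.

The weights are invariant under $y\to-y$, so $y$ is orthogonal to all $q_j$. The only non-zero $v_j$ are $v_{k-1}=t$ and $v_{2k-1}=t^2$. Thus
$$\bar x=\frac{\bar t\,q_{k-1}}{h_{k-1}}+\frac{\bar t^{\,2}q_{2k-1}}{h_{2k-1}},\qquad h_1=\langle\bar x,\bar x\rangle=\frac{|t|^2}{h_{k-1}}+\frac{|t|^4}{h_{2k-1}} .$$
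At $x=0$ we have $q_{ki}=(-t)^i$, so (2.4) gives $h_{2k}=|t|^4$. By (4.2), the identity $\langle q_{2k},x\bar x\rangle=\langle xq_{2k},x\rangle$ reads $h_{2k}/h_{2k-1}=h_1$. This contradicts the expression for $h_1$.

**Both $g_k=t_n$ and $\tau$ non-zero, with $n=2k-2$.** Rescale so that $t_n=1$. Then $q_j=x^j$ for $j<k$, and $q_{j+k}=x^j(x^k-2j-1)$ for $0\le j\le k-2$. The extrema form two regular $k$-gons,
$$x_{1,2}^k=k-1\pm D,\qquad D^2=(k-1)^2-\tau^2\ne0 .$$
By Sec. 2 the weights take constant values $\mu_1,\mu_2$ on them. Fields of different $\mathbb Z_k$ character are then orthogonal. The fields $q_{k-1}$ and $y$ have the same charge, so the only conditions are $\langle q_j,q_{j+k}\rangle=0$. With $r=|x_1/x_2|$ and $m=k-2-2j$, they read
$$\frac{D+m}{D-m}=\frac{\mu_2}{\mu_1}\,r^{-2j}.$$
Multiplying the equations for $m$ and $-m$ gives $\mu_2/\mu_1=r^{k-2}$. We are left with
$$\frac{D+m}{D-m}=r^m\quad(m=k-2,k-4,\dots,2-k),\qquad r^k=\Big|\frac{D+k-1}{D-k+1}\Big| .\tag{4.4}$$
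For $k=2$ there is no condition. For $k\ge3$, $D$ must be real, and we may take $D>k-2$. Then (4.4) says that $m/D=\tanh(\frac m2\log r)$. By strict concavity this has at most one positive solution $m$, so $k\le4$.

- For $k=3$, we need $(D+1)^3|D-2|=(D-1)^3(D+2)$. This gives $D^2=5$ if $D>2$, and $D^2=(3+\sqrt{17})/2$ if $1<D<2$.
- For $k=4$, we need $(D+2)^2|D-3|=(D-2)^2(D+3)$. This gives $D^2=12$ if $D>3$, and $D^2=8$ if $2<D<3$.

These are the four points of (II), which is now proved.

### 4.3. Arbitrary couplings

In this subsection $n$ is large, and "bounded" means bounded independently of $n$ and of the couplings.

**All but a bounded number of extrema lie on a circle.** To each extremum with $x\ne0$ attach the point
$$(x,\tilde x,u,\tilde u,\epsilon)=(x,\bar x,W,\bar W,\Delta/|\Delta|)\in\mathbb C^5,$$
and call the resulting set $\Sigma$. By (2.2) and (4.3), the polynomial
$$F(a,b)=(u_a-u_b)(x_a+x_b)(\tilde x_a-\tilde x_b)^2+\epsilon_a\epsilon_b(\tilde u_a-\tilde u_b)(\tilde x_a+\tilde x_b)(x_a-x_b)^2$$
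vanishes on $\Sigma\times\Sigma$. It is bilinear in $\Phi(a)$ and $\Phi(b)$, where $\Phi$ is the vector of monomials of degree at most five. Hence $F$ vanishes on $Z\times Z$, where $Z=\Phi^{-1}({\rm span}\,\Phi(\Sigma))$.

We use two standard facts. A subset of $\mathbb C^m$ defined by equations of degree at most $d$ has at most $d^m$ irreducible components [11]. Any two points of an irreducible variety lie on an irreducible curve in it [12, §6]. It follows that all but at most $5^5$ points of $\Sigma$ lie on an irreducible curve in $Z$ passing through another point of $\Sigma$. Call these points good, and fix such a curve for each. On it, $x$ and $\tilde x$ are non-constant and $\epsilon\not\equiv0$.

Let $\Gamma,\Gamma'$ be the curves of two good points with different $u$. Take a generic $a\in\Gamma$, and any $b\in\Gamma'$ with $x_b=x_a$. As a function on $\Gamma'$, the second term of $F(a,\cdot)$ vanishes at $b$ to order at least two. In the first term, $x_a+x_b\ne0$ and $u_a-u_b$ vanishes to order at most one. Therefore $\tilde x_a=\tilde x_b$. In the same way, $\tilde x_a=\tilde x_b$ implies $x_a=x_b$. So $\tilde x=M(x)$ on both curves, for one and the same Möbius map $M$.

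For large $n$, $u$ is not constant on the good points. Hence $M$ is the same for all of them, and they lie on the circle $\bar x=M(x)$. We write its equation as in (3.5). At most $J=5^5+2$ extrema lie off it.

**Reduction to algebraic identities.** Put $\xi=G/s$ and $m=s/g$, so that $s=\xi m^2$. By (4.1), $1/(\xi-x)=m\sum q_js^j$. For a polynomial $k=\sum k_jq_j$ of degree at most $n$, this gives
$$\Big\langle k,\frac1{\xi-x}\Big\rangle=m\,\hat k(s)+O(s^{n+2}),\qquad\hat k=\sum_j\bar k_jh_js^j .\tag{4.5}$$
Choose $k\neq0$ of degree at most $J+1$, vanishing at the extrema off the circle and satisfying $\langle(\alpha x+\bar\beta)k,1\rangle=0$. Put $l=xk$. Then $\langle k,f/(\xi-x)\rangle=0$ becomes
$$(\alpha\xi+\bar\beta)\,\hat l+(\beta\xi+\gamma)\,\hat k=O(s^n).$$
Since $\deg\hat l=\deg\hat k+1$, the polynomial $\alpha\hat l+\beta\hat k$ is not zero. Solving for $\xi$ shows that $G=\hat G+O(s^{n-J-1})$, where $\hat G(s)$ is a rational function of bounded degree.

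Next let $\bar q_j$ be $q_j$ with conjugated coefficients, and put $\nu_j=\bar q_j(M(\xi))/h_j$. For $j=1,2$, (4.5) gives
$$h_j(s^j-\nu_j)\,m=\sum_a\mu_a\frac{\bar q_j(\bar x_a)-\bar q_j(M(\xi))}{\xi-x_a}+O(s^n).\tag{4.6}$$
The terms coming from extrema on the circle have no pole at $\xi=x_a$. So the sum is a rational function of $\xi$ of bounded degree.

Now replace $g$ by $\hat g=\sqrt{\hat G}$ in the definitions of $\xi$ and $m$. Then (4.6) still holds, up to an order $n$ minus a bounded constant. The difference of its two sides is $R_1+R_2\hat g$, with $R_i(s)$ rational of bounded degree. If this difference is non-zero, its order of vanishing is bounded. This is clear when $\hat g$ is rational, and otherwise follows on multiplying by $R_1-R_2\hat g$. For large $n$ we therefore have exactly, with $\mathbb F=\mathbb C(\xi)$,
$$\xi m^3-\nu_1m\in\mathbb F,\qquad\xi^2m^5-\nu_2m\in\mathbb F .\tag{4.7}$$

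**The case $m\notin\mathbb F$.** The first relation has the form $m^3=Am+B$. If $m$ had degree three over $\mathbb F$, then $B\neq0$, and $m^5=Bm^2+A^2m+AB$ would contradict the second. So $m$ has degree two. Let $m'$ be its conjugate, and put $\sigma=\xi(m+m')^2$ and $\pi=\xi mm'$. Subtracting from (4.7) the conjugate relations gives
$$\nu_1=\sigma-\pi,\qquad\nu_2=\sigma^2-3\sigma\pi+\pi^2,\qquad\text{hence}\qquad\sigma^2-\nu_1\sigma+\nu_2-\nu_1^2=0 .$$
Thus $\sigma\in\mathbb C(M)$ is integral over $\mathbb C[M]$, and is a polynomial in $M$ of degree at most one. Also $\sigma/\xi$ is a square in $\mathbb F$. This leaves three possibilities, in which $\kappa$ is a non-zero constant. Recall that $s\sim m\sim1/\xi$ at $\xi=\infty$.

- If $\sigma=0$, then $s=\nu_1=(M(\xi)-\bar g_1)/h_1$. So $M(\infty)=\bar g_1$, the circle has centre $g_1$, and $s=1/(\xi-g_1)$. Thus $\hat G=1+g_1s$. Since $G_1=2g_1$, we get $\hat G=1$ and $m\in\mathbb F$, a contradiction.
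- If $m+m'=\kappa/\xi$, then $\xi m(\kappa-\xi m)=\xi\pi$ is affine in $\xi$ and finite at infinity. So $\xi m$ is constant, again a contradiction.
- If $m+m'=\kappa$, then $M$ is affine. So is $\pi=\xi m(\kappa-m)$, which tends to $\kappa$ and hence equals $\kappa$. This gives $\hat g=\xi m=1+s/\kappa$ and $\nu_1=\kappa^2\xi-\kappa$. For a line $|M'|=1$, so $h_1=|\kappa|^{-2}$.

In the last case $g_2=0$ and $|v_1|=|g_1|^2=h_1$. The function $\bar x-\bar g_1$ has squared norm $h_1$, and its projection on $q_1$ has squared norm $|v_1|^2/h_1=h_1$. So $\bar x$ lies in the span of $1$ and $q_1$. Orthogonality to $y$ and to the other $q_j$ gives $\tau=0$ and $v_j=0$ for $j\ge2$. Then $g^2-g\equiv g_1s+g_1^2s^2$ modulo $s^{n+1}$, whose only solution with $g(0)=1$ is $g=1+g_1s$. This is the perturbation by $t_{2n}$.

**The case $m\in\mathbb F$.** Now $s$ and $\xi$ are rational functions of each other. So $s=\xi m^2$ is a Möbius function of $\xi$ with odd order at $0$ and $\infty$. Hence $s=1/\xi$ and $\hat G=1$.

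If $g=1$, the perturbation is by $\tau$ alone. Otherwise let $g_k$ be the first non-zero coupling. Then $k\ge n-J-1>n/2+2$.

If $\tau=0$, then $x=0$ is an extremum, and $q_j(0)=[s^j]g^{-1}$. Since $q_k(0)\ne0$, (2.4) gives $q_{n-k}(0)\ne0$. This forces $k=n$, the perturbation by $t_2$.

If $\tau\ne0$, (4.2) shows that $xq_{k-2}=q_{k-1}$, and that $q_{k-1}$ occurs in no other product of $x$ with a basis field. Hence $\bar xq_{k-1}\propto q_{k-2}$, and
$$-\bar\tau g_k=\langle xy,xq_{k-1}\rangle=\langle\bar xy,\bar xq_{k-1}\rangle\propto\langle y,xq_{k-2}\rangle=\langle y,q_{k-1}\rangle=0 .$$
This contradiction completes the proof of (III).

## 5. Dual rings of the isolated points

Let $\tilde p_\ell$ be an orthonormal graded basis, and put $\psi^{(\ell)}_a=\sqrt{\mu_a}\,\tilde p_\ell(a)$. Given a unit vertex $0$, the dual ring of [2] is spanned by the functions $\chi_a(\ell)=\psi_a^{(\ell)}/\psi_0^{(\ell)}$, multiplied pointwise. It defines graphs when its structure constants are integers. The $\chi_a(\ell)$ are then algebraic integers.

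At the $A_4$ point, $W'=(x^2-\sqrt7x+1)(x^2+\sqrt7x+3)$. The weights $\mu=p_3/W''$ are $(9\pm\sqrt{21})/30$, $1/5$ and $1/5$. For any unit vertex, some ratio $\mu_a/\mu_0=\chi_a(0)^2$ has norm $5/3$ or $3/5$. So the dual ring is not integral.

At the other five points the extrema form two regular polygons. Put $d^2=\mu_2/\mu_1$, with the unit vertex on the first polygon. Exactly two basis fields are constant on each polygon. On these, $\chi_a=1$ for $a$ on the first polygon, while $\chi_a=d$ and $-1/d$ for $a$ on the second. Integrality requires these two numbers to solve a monic quadratic equation over $\mathbb Z$, so $d-1/d$ must be an integer. The same condition arises if the polygons are exchanged.

For the $D$ points, $d^2=(D+k-2)/(D-k+2)$ by (4.4). For $A_6$, the extrema are $x^3=2\pm D$ with $D^2=(1+\sqrt{17})/2$, and $\langle1,x^3-1\rangle=0$ gives $d^2=(D+1)/(D-1)$. The results are:

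| point | $(d-1/d)^2$ | integral dual ring |
|---|---|---|
| $A_6$ | $(\sqrt{17}+1)/2$ | no |
| $D_6$, $\tau^2=-t_4^2$ | $1$ | yes, the $SU(3)_2$ fusion ring [2] |
| $D_6$, $\tau^2=\frac{5-\sqrt{17}}2t_4^2$ | $(\sqrt{17}-1)/2$ | no |
| $D_8$, $\tau^2=-3t_6^2$ | $2$ | no |
| $D_8$, $\tau^2=t_6^2$ | $4$ | yes, see below |

The last point is a perturbation by just one of the flat coordinates $t_6\pm\tau$ used in Appendix A of [2]. Its potential is
$$W=\frac{x^7}{14}-x^3+\frac12xy^2+y .$$
With $\theta=1+\sqrt2$, the extrema are $x=i^j\theta^{\pm1/2}$, and $d=\theta$. Take $\theta^{1/2}$ as the unit vertex, and let $S$ and $\rho$ be the vertices $i\theta^{1/2}$ and $\theta^{-1/2}$. In the orthogonal basis below, the functions $\chi$ take the values

| | $q_0$ | $q_4$ | $q_1$ | $q_5$ | $q_2$ | $q_6$ | $q_3-y$ | $q_3+y$ |
|---|---|---|---|---|---|---|---|---|
| $S$ | $1$ | $1$ | $i$ | $i$ | $-1$ | $-1$ | $-i$ | $-i$ |
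| $\rho$ | $\theta$ | $-1/\theta$ | $1$ | $-1$ | $1/\theta$ | $-\theta$ | $1$ | $-1$ |

The eight vertices are $S^j$ and $S^j\rho$, and the table gives
$$S^4=1,\qquad\rho^2=1+(S+S^{-1})\rho .$$
All structure constants are non-negative integers. The graph of $\rho$ is a square, on the four inner extrema, with one leg joining each corner to the outer extremum on the same ray.

At the extrema, $x^8=6x^4-1$ gives $W=-\frac{8\sqrt2}7\,\bar x$. Since $\theta^{1/2}-\theta^{-1/2}=\sqrt2\,\theta^{-1/2}$, all eight edges have the same $|\Delta W|$. This perturbation therefore has all the features observed in [2] for the known integrable ones.

## 6. Discussion

We have classified the normalizable perturbations of $A_n$ completely. For $D_n$ we have classified the homogeneous ones in every rank, and all of them in large rank. We close with some questions.

\* **Why a single coupling?** For $A_n$ it is forced, except at two points whose dual rings are not integral. The three integrable perturbations are thus the only ones, among all deformations, that give a graph. It is stated in [2] that $A_3$ is normalizable for arbitrary $t_1$ and $t_2$. This is not correct: (3.4) gives $t_1t_2=0$.

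\* **Can $n_0$ be removed from (III)?** Not entirely, even for inhomogeneous perturbations. Take $D_6$ with $t_6=1$, $t_2=3$ and $\tau^2=-28$. The extrema solve $(x^2-7)(x^4+x^2+4)=0$. The flat basis $1,\ x,\ x^2-1,\ x^3-3x,\ x^4-5x^2-2,\ y$ is orthogonal for the weights $1/10$ at the real extrema and $1/5$ at the others. Our proof gives a very large $n_0$, and we have not classified the inhomogeneous perturbations below it. Nor have we treated $E_6$, $E_7$ and $E_8$ with several couplings, although (2.3) applies to them.

\* **Are the new points integrable?** We have not decided this. The conjecture of [2] predicts that the $D_8$ point with $\tau^2=t_6^2$ is integrable, which makes it a new test. The point $\tau^2=-3t_6^2$ also deserves study. There $W=\pm{\rm const}/x$ at the extrema, and the critical values form a square with an equilateral triangle on each side. Their distances are in the ratios $1:\sqrt2:2\cos\frac\pi{12}:2\sqrt2\cos\frac\pi{12}$, which are the mass ratios of the $E_6$ Toda theory [13]. We offer this only as an observation.

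## Appendix A. The cases $A_4$, $A_5$ and $A_6$

We solve (3.3) with $\delta>0$, writing $a=\omega_0$, $b=\omega_1$ and $w=\omega_2$. We may rescale $c_k\to\kappa^kc_k$ for any $\kappa\in\mathbb C^*$. Besides (3.4), we always have the equation with $d=i=0$,
$$a=\sum_{m=2}^n\frac{|c_m|^2}{h_{m-1}}.\tag{A.1}$$

### A.1. $A_4$

The remaining equations are
$$\delta(ab+|c_2|^2)=|c_3|^2,\qquad c_2\bar c_4=-a\delta\bar c_2,\qquad ac_2\bar c_3+c_3\bar c_4=0 .$$
So $c_3\ne0$. If $c_2=0$, then $c_4=0$, and the perturbation is by $t_2$. Otherwise rescale to $c_2=1$. Then $c_4=-a\delta$, $\delta=1$ and $c_3$ is real. Equation (A.1) becomes $a^2=a+2$. Hence $a=2$, $b=3$ and $(c_2,c_3,c_4)=(1,\pm\sqrt7,-2)$. All equations hold, and this is the $A_4$ point of (I).

### A.2. $A_5$

The equations are
$$c_2\bar c_5=-a\delta\bar c_3,\qquad ab\delta\bar c_2+ac_2\bar c_4+c_3\bar c_5=0,\qquad\delta c_2\bar c_3=c_3\bar c_4,$$
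$$abc_2\bar c_3+ac_3\bar c_4+c_4\bar c_5=0,\qquad\delta b(ab+|c_2|^2)=a|c_3|^2+|c_4|^2 .$$
The last one and (A.1) give $\delta\le a$.

If $c_2=0$, then $c_3=0$, $c_4\ne0$ and $c_5=0$, the perturbation by $t_2$.

If $c_2\ne0$ and $c_3=0$, then $|c_4|=b\delta$. The last equation gives $\delta>a$, which is impossible.

If $c_2c_3\ne0$, use the first and third equations to eliminate $c_5$ and $c_4$. In particular $|c_4|=\delta|c_2|$. The fourth gives $|c_2|=\delta^2/(b+\delta)\le\delta/3$, and the second gives $|c_3|^2\le|c_2|^2(b+|c_2|)$. The right side of the last equation is then at most $\delta^2ab/3$, less than its left side.

### A.3. $A_6$

Put $\nu=w-a$ and $\varepsilon=w-b$. The equations are
$$\begin{aligned}
&(1)\ \ c_2\bar c_6=-a\delta\bar c_4, &&(2)\ \ ab\nu\bar c_3+ac_2\bar c_5+c_3\bar c_6=0,\\
&(3)\ \ abw\delta\bar c_2+abc_2\bar c_4+ac_3\bar c_5+c_4\bar c_6=0, &&(4)\ \ c_3\bar c_5=\delta c_2\bar c_4-ab\varepsilon\bar c_2,\\
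&(5)\ \ abwc_2\bar c_3+abc_3\bar c_4+ac_4\bar c_5+c_5\bar c_6=0, &&(6)\ \ b\nu c_2\bar c_3=ac_3\bar c_4+c_4\bar c_5,\\
&(7)\ \ \delta bw(ab+|c_2|^2)=ab|c_3|^2+a|c_4|^2+|c_5|^2, &&(8)\ \ a\varepsilon(bw+|c_2|^2)+\nu|c_3|^2=|c_4|^2 .
\end{aligned}$$
Equation (8) forces $\nu>0$. Then (7) and (A.1) give $\delta\le a$.

**The case $c_2=0$.** Here $c_4=0$. If $c_3=0$, then $c_5\ne0$ and $c_6=0$, the perturbation by $t_2$. Otherwise $c_5=0$ by (4). Rescale to $a=1$ and $c_3>0$. Equations (7), (8) and (2) give
$$\nu=\delta/b,\qquad c_3^2=\delta(1+2\delta),\qquad c_6=-\delta .$$
Equation (A.1) becomes $4\delta^2-\delta-1=0$, so $\delta=(1+\sqrt{17})/8$ and $c_6/c_3^2=(\sqrt{17}-5)/2$. All equations hold, and this is the $A_6$ point of (I).

It remains to exclude $c_2\neq0$. If $c_4=0$, then (1), (6) and (2) give $c_6=c_3=c_5=0$, contrary to (7). So $c_4\ne0$. Take $c_2=r$ real and write $c_4=rt$. Inserting (1) and (4) in (3) shows that $t$ is real, and that
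$$\delta t^2-(b+\delta)rt=b(\delta w-a\varepsilon),\qquad c_6=-a\delta t .\tag{A.2}$$

**The case $c_2\ne0$, $c_3=0$.** Here $c_5=0$. Equations (4), (8) and (A.2) give in turn
$$ab\varepsilon=\delta c_4,\qquad bc_4=\delta(bw+r^2),\qquad t^2=2bw+r^2 .$$
Hence $c_4^2(b^2-\delta^2)=\delta^2b^2w^2$. By (7) and (A.1), $\delta b^2w<c_4^2<a^2bw$. So $\delta b<a^2$, which implies $\delta<2b/5$. The lower bound on $c_4^2$ gives $w>(b^2-\delta^2)/\delta>2b$. The upper bound gives $w-b=\delta c_4/ab<2w/5$, that is $w<5b/3$. This is a contradiction.

**The case $c_2c_3\ne0$.** By (2) and (4), $c_3^2$ is real. Rescaling by $i$ if necessary, we take $c_3$ real. Then $c_5=\kappa c_3$ with $\kappa$ real. With $M=b\nu$, equations (2), (6), (5) and (4) become
$$r\kappa=\delta t-M,\qquad\kappa t=M-at,\qquad r(ab+2M+\delta t)=\delta\kappa t,\qquad\kappa c_3^2=r(\delta rt-ab\varepsilon).\tag{A.3}$$

Suppose $t>0$. The third equation gives $0<r/\kappa<1$. The first gives $at\ge\delta t>M$, so $\kappa$ and $r$ are negative. The fourth then gives $0<c_3^2<-ab\varepsilon$. But (8) gives $\nu c_3^2\ge-abw\varepsilon$. So $\nu>w$, which is false.

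Suppose $t=-T<0$. Then $\kappa<0$ and $r=T(M+\delta T)/(M+aT)$, so $\delta T/a\le r\le T$. The fourth equation gives $ab\varepsilon>-\delta rT$. By (A.2), $\delta T^2+brT<\delta bw$, whence $T^2<aw$ and $T<a+M/\delta$. The third equation may be rearranged as
$$\delta M^2=TM\big(2M+a(a-\delta)\big)+\delta T^2(M+a\delta-\delta T).$$
It follows that $r\le T<\delta/2$. Finally (8) gives $ab\varepsilon\le r^2T^2/w$, and (A.2) yields
$$\delta bw\le\frac{\delta^3}4+\frac{(b+\delta)\delta^2}4+\frac{\delta^4}{16w}.$$
This is impossible, since $\delta\le b/2$ and $\delta<w$.
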